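\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem*{intromain}{Theorem \ref{thm:main}}

\newcommand{\R}{\mathscr{R}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\overline{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title{\textsf{Coxeter submodularity and deformations of \\
Coxeter permutohedra: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ardila, Castillo, Eur, and Postnikov characterized the deformations of a Coxeter
permutohedron by a local and by a global system of submodular inequalities.
We prove both characterizations at once, for every finite reflection group, from two
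identities and one extremal choice of a group element. The argument does not use the
wall-crossing criterion, Batyrev's criterion, or the flag property of the Coxeter complex.
\end{abstract}

\section{\textsf{Introduction}}

The permutohedron is a meeting point of polyhedral geometry and combinatorial
optimization: its deformations are parameterized by the submodular functions
$f:2^{[n]}\to\RR$ with $f(\emptyset)=0$. Such a function can be recognized in two ways:

\smallskip

1.\ Globally: $f(S)+f(T)\geq f(S\cap T)+f(S\cup T)$ for all $S,T\subseteq[n]$.

2.\ Locally: the same inequality holds whenever $|S-T|=|T-S|=1$.

\smallskip

Ardila, Castillo, Eur, and Postnikov \cite[Theorem 5.2]{ACEP} carried both descriptions
over to an arbitrary finite root system $\Phi\subset V$, which need not be irreducible or
crystallographic. Our purpose is to give a short and elementary proof of their theorem.

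To state it, write $W$ for the reflection group of $\Phi$, $s_1,\ldots,s_d$ for its simple
reflections, $A$ for its Cartan matrix, and $N(i)$ for the set of nodes adjacent to $i$ in
its Dynkin diagram. Let $\R$ consist of the $W$-conjugates of the fundamental weights
$\lambda_1,\ldots,\lambda_d$. We extend each function on $\R$ to all of $V$, linearly on
each chamber of the Coxeter complex.

\begin{intromain}
The support functions of the deformations of the $\Phi$-permutohedron are precisely the
functions $h:\R\to\RR$ that satisfy the \emph{local} inequalities
\[
h(w\lambda_i)+h(ws_i\lambda_i)\geq\sum_{j\in N(i)}-A_{ji}\,h(w\lambda_j)
\qquad\text{for } w\in W,\ 1\leq i\leq d,
\]
or equivalently, the \emph{global} inequalities
\[
h(\lambda)+h(\lambda')\geq h(\lambda+\lambda')\qquad\text{for }\lambda,\lambda'\in\R.
\]
This correspondence between polytopes and functions is a bijection.
\end{intromain}

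The proof in \cite{ACEP} treats the two systems separately, and rests on four general
results. The first identifies deformations with convex piecewise linear functions. The local
inequalities then come from the wall-crossing criterion, and the global ones from Batyrev's
criterion together with the fact that Coxeter complexes are flag. Batyrev's criterion is a
substantial theorem: Cox and von Renesse \cite{CvR} prove it by showing that every extremal
ray of the Mori cone is spanned by a primitive relation.

We use none of these four results. Instead we prove a single cycle of implications, in which
only two steps need an idea:

\smallskip

$\bullet$ \emph{From global to local.} Since $A_{ji}\leq0$ for $j\neq i$, each local
inequality \textbf{is} a global inequality, namely the one for the pair
$w\lambda_i,\,ws_i\lambda_i$.

\smallskip

$\bullet$ \emph{From local to a polytope.} Let $\ip{\cdot}{v_w}$ be the linear function that
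agrees with $h$ on the chamber labeled $w$, and let $\rho=\lambda_1+\cdots+\lambda_d$. Given
$x\in V$, choose $w$ to maximize $\ip{x}{v_w}$, and break ties by maximizing $\ip{x}{w\rho}$.
The local inequalities force $x$ to lie in the chamber labeled $w$. Hence $h$ is the support
function of the convex hull of the points $v_w$.

\medskip

The ingredients have a history. The closest earlier work is Kamnitzer's study of
\emph{pseudo-Weyl polytopes} \cite[Proposition 2.2 and Appendix A]{Kamnitzer}, which contains
the local characterization for crystallographic $\Phi$ and integer-valued $h$. Formulas
\eqref{eq:vertex} and \eqref{eq:edge} below appear in \cite[\S2.3]{Kamnitzer}, and families of
points whose differences are non-negative multiples of coroots as in \eqref{eq:edge} go back
to Arthur \cite{Arthur}. Identity \eqref{eq:wall} is the wall relation computed in
\cite{ACEP}, where it serves only for the local inequalities. Reading it as a global
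inequality is an explicit instance of the link between wall relations and primitive relations
studied in \cite{CvR}.

The passage from wall inequalities to a polytope is usually made by following a generic
segment through the fan, as in \cite[Lemma 2.1]{CFZ}, or a monotone path in the graph of a
simple polytope, as in \cite[Theorem 15.3]{PRW}. Our extremal choice exploits the same
monotonicity as the latter, but it requires no paths, no genericity, and no knowledge of the
faces of the permutohedron. The tie-breaker is borrowed from the textbook proof that $W$ is
transitive on chambers \cite[\S10.3]{HumphreysLie}. Our contribution is to combine these
ideas into one argument that yields the whole theorem.

\medskip

Sections \ref{sec:polytopes} and \ref{sec:roots} set up the notation for polytopes and root
systems, and list the textbook facts that we assume. Section \ref{sec:main} contains the
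proof, followed by two examples. Section \ref{sec:remarks} closes with some remarks on the
method.

\section{\textsf{Polytopes and support functions}}\label{sec:polytopes}

Let $V$ be a $d$-dimensional Euclidean space. The \emph{support function} of a non-empty
polytope $P\subset V$ is $h_P(x)=\max_{p\in P}\ip{x}{p}$. A point outside of $P$ can be
separated from $P$ by a hyperplane, so
\begin{equation}\label{eq:recover}
P=\{v\in V \,:\, \ip{x}{v}\leq h_P(x)\text{ for all }x\in V\}.
\end{equation}
The \emph{normal fan} of $P$ consists of the \emph{normal cones}
\[
C_P(p)=\{x\in V \,:\, \ip{x}{p}=h_P(x)\}\qquad\text{for }p\in P.
\]

\begin{defi}
A polytope $Q$ is a \emph{deformation} of $P$ if its normal fan coarsens that of $P$; that is,
if every normal cone of $P$ lies inside a normal cone of $Q$.
\end{defi}

\section{\textsf{Root systems and Coxeter permutohedra}}\label{sec:roots}

\subsection{\textsf{Roots, weights, and chambers}}

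Let $\Phi$ be a finite root system spanning $V$, with reflection group $W$ and simple roots
$\alpha_1,\ldots,\alpha_d$. We follow the conventions of \cite{ACEP}. The \emph{simple
coroots} $\alpha_i^\vee$, the \emph{Cartan matrix} $A$, and the \emph{fundamental weights}
$\lambda_i$ are given by
\[
\alpha_i^\vee=\frac{2\alpha_i}{\ip{\alpha_i}{\alpha_i}},\qquad
A_{ij}=\ip{\alpha_i^\vee}{\alpha_j},\qquad
\ip{\lambda_i}{\alpha_j^\vee}=\delta_{ij}.
\]
In particular $\alpha_i=\sum_jA_{ji}\lambda_j$ and $A_{ii}=2$. The neighbors of $i$ in the
Dynkin diagram form the set $N(i)=\{j\neq i : A_{ji}\neq0\}$. Put
$\R=W\{\lambda_1,\ldots,\lambda_d\}$ and $\rho=\lambda_1+\cdots+\lambda_d$. The \emph{simple
reflections} are $s_i(x)=x-\ip{x}{\alpha_i^\vee}\alpha_i=x-\ip{x}{\alpha_i}\alpha_i^\vee$, so
\begin{equation}\label{eq:reflect}
s_i\lambda_j=\lambda_j-\delta_{ij}\alpha_i,\qquad
s_i\rho=\rho-\alpha_i,\qquad
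s_i\alpha_j^\vee=\alpha_j^\vee-A_{ji}\alpha_i^\vee.
\end{equation}
Let $D=\cone(\lambda_1,\ldots,\lambda_d)$. The fundamental weights and simple coroots are dual
bases, so
\begin{equation}\label{eq:chamber}
wD=\cone(w\lambda_1,\ldots,w\lambda_d)=\{x\in V \,:\, \ip{x}{w\alpha_i}\geq0\text{ for all }i\}
\qquad\text{for }w\in W.
\end{equation}
The \emph{Coxeter complex} $\Sigma_\Phi$ is the complete fan cut out by the hyperplanes
orthogonal to the roots. We assume two basic facts \cite[\S1.3, \S1.12]{Humphreys}:

\smallskip

(F1) Distinct simple roots have non-positive inner product; that is, $A_{ji}\leq0$ for
$j\neq i$.

(F2) The chambers of $\Sigma_\Phi$ are the cones $wD$, and each $W$-orbit meets $D$ exactly
once.

\smallskip

The second fact is needed even to state the theorem. If $w\lambda_i=c\,u\lambda_j$ with
$w,u\in W$ and $c>0$, then (F2) gives $\lambda_i=c\lambda_j$, so $c=1$. Thus each ray of the
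simplicial fan $\Sigma_\Phi$ contains exactly one element of $\R$, and every $h:\R\to\RR$
extends uniquely to a function on $V$ that is linear on each chamber. We denote the extension
by $h$ as well. Explicitly,
\begin{equation}\label{eq:vertex}
h(x)=\ip{x}{v_w}\ \text{ for }x\in wD,\qquad\text{where}\quad
v_w:=\sum_{j=1}^d h(w\lambda_j)\,w\alpha_j^\vee,
\end{equation}
since the two sides agree at the generators $w\lambda_1,\ldots,w\lambda_d$ of $wD$.

\subsection{\textsf{Generalized Coxeter permutohedra}}

The \emph{$\Phi$-permutohedron} is the Minkowski sum of the segments $[-\alpha/2,\alpha/2]$
over the positive roots $\alpha$. Its support function is
$\frac12\sum_{\alpha>0}|\ip{x}{\alpha}|$, so its normal fan is $\Sigma_\Phi$.

\begin{defi}\label{def:genperm}
A \emph{generalized $\Phi$-permutohedron} is a deformation of the $\Phi$-permutohedron.
In other words, it is a polytope $P$ such that each chamber $wD$ lies in $C_P(p)$ for some
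$p\in P$.
\end{defi}

\section{\textsf{Coxeter submodular functions: one cycle of implications}}\label{sec:main}

\subsection{\textsf{The theorem and its proof}}

\begin{theorem}\label{thm:main} \cite[Definition 5.1 and Theorem 5.2]{ACEP}
For a finite root system $\Phi$ and a function $h:\R\to\RR$, the following are equivalent:
\begin{enumerate}
\item $h$ is the support function of a generalized $\Phi$-permutohedron.
\item $h$ is convex on $V$.
\item \emph{(Global inequalities)} For all $\lambda,\lambda'\in\R$,
\[
h(\lambda)+h(\lambda')\geq h(\lambda+\lambda').
\]
\item \emph{(Local inequalities)} For all $w\in W$ and $1\leq i\leq d$,
\[
I_{w,i}:=h(w\lambda_i)+h(ws_i\lambda_i)+\sum_{j\in N(i)}A_{ji}\,h(w\lambda_j)\ \geq\ 0.
\]
\end{enumerate}
Call such a function \emph{$\Phi$-submodular}. The map $P\mapsto h_P|_\R$ is a bijection from
the generalized $\Phi$-permutohedra to the $\Phi$-submodular functions, and its inverse sends
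$h$ to
\[
P_h:=\{v\in V \,:\, \ip{\lambda}{v}\leq h(\lambda)\text{ for all }\lambda\in\R\}.
\]
\end{theorem}

\begin{proof}
$1\Rightarrow2$. A maximum of linear functions is convex.

\smallskip

\noindent $2\Rightarrow3$. Since $h$ is positively homogeneous and convex,
$h(\lambda+\lambda')=2h\big(\frac{\lambda+\lambda'}2\big)\leq h(\lambda)+h(\lambda')$.

\smallskip

\noindent $3\Rightarrow4$. By \eqref{eq:reflect} and the expansion
$\alpha_i=\sum_jA_{ji}\lambda_j$,
\begin{equation}\label{eq:wall}
w\lambda_i+ws_i\lambda_i=w(2\lambda_i-\alpha_i)=\sum_{j\in N(i)}-A_{ji}\,w\lambda_j.
\end{equation}
By (F1) this vector lies in $wD$, where $h$ is linear. Therefore the global inequality for the
pair $w\lambda_i,\,ws_i\lambda_i$ reads $I_{w,i}\geq0$.

\smallskip

\noindent $4\Rightarrow1$. Substituting \eqref{eq:reflect} into the definition of $v_{ws_i}$
gives
\[
v_{ws_i}=-h(ws_i\lambda_i)\,w\alpha_i^\vee
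+\sum_{j\neq i}h(w\lambda_j)\big(w\alpha_j^\vee-A_{ji}\,w\alpha_i^\vee\big).
\]
Comparing this with $v_w$, and recalling that $s_i\rho=\rho-\alpha_i$, we get
\begin{equation}\label{eq:edge}
v_{ws_i}=v_w-I_{w,i}\,w\alpha_i^\vee\qquad\text{and}\qquad ws_i\rho=w\rho-w\alpha_i.
\end{equation}

Fix any $x\in V$. Among the elements $w\in W$ that maximize $\ip{x}{v_w}$, choose one that
maximizes $\ip{x}{w\rho}$. If we had $\ip{x}{w\alpha_i}<0$ for some $i$, then \eqref{eq:edge}
and $I_{w,i}\geq0$ would give
\[
\ip{x}{v_{ws_i}}\geq\ip{x}{v_w}\qquad\text{and}\qquad\ip{x}{ws_i\rho}>\ip{x}{w\rho},
\]
contrary to our choice. So $x\in wD$ by \eqref{eq:chamber}, and \eqref{eq:vertex} gives
\[
h(x)=\ip{x}{v_w}=\max_{u\in W}\,\ip{x}{v_u}.
\]
Thus $h$ is the support function of the polytope $Q=\conv\{v_u : u\in W\}$. Now
\eqref{eq:vertex} says that $uD\subseteq C_Q(v_u)$ for every $u\in W$, so $Q$ is a generalized
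$\Phi$-permutohedron.

\smallskip

\noindent \emph{The bijection.} Let $P$ be a generalized $\Phi$-permutohedron. By Definition
\ref{def:genperm}, $h_P$ is linear on each chamber, so it is the extension of $h:=h_P|_\R$.
Hence the image of $P\mapsto h_P|_\R$ is exactly the set of functions satisfying condition 1.
For $x\in wD$, the inequality $\ip{x}{v}\leq h(x)$ is a non-negative combination of the
inequalities $\ip{w\lambda_j}{v}\leq h(w\lambda_j)$. So $P=P_h$ by \eqref{eq:recover}, which
shows that the map is injective and has the stated inverse.
\end{proof}

The proof also produces the vertices, and with them the integrality statement of
\cite[Proposition 5.6]{ACEP}; compare \cite[Proposition 2.2]{Kamnitzer}.

\begin{cor}
If $h$ is $\Phi$-submodular, the vertices of $P_h$ are the points $v_w$ for $w\in W$, possibly
with repetitions. When $\Phi$ is crystallographic, they all lie in the coroot lattice if and
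only if $h$ takes integer values on $\R$.
\end{cor}

\begin{proof}
We saw that $P_h=Q=\conv\{v_w : w\in W\}$. Each $v_w$ is a vertex, because its normal cone
contains $wD$ and so is full-dimensional. In the crystallographic case
$w\alpha_1^\vee,\ldots,w\alpha_d^\vee$ is a basis of the coroot lattice, and the coordinates
of $v_w$ in that basis are $h(w\lambda_1),\ldots,h(w\lambda_d)$.
\end{proof}

\subsection{\textsf{Two examples: the greedy algorithm and polygons}}

\noindent 1. (Type $A$) Let $V=\{x\in\RR^n : x_1+\cdots+x_n=0\}$ and
$\alpha_i=\alpha_i^\vee=e_i-e_{i+1}$. Let $\e_S$ be the orthogonal projection of
$\sum_{k\in S}e_k$ to $V$, and write $f(S)=h(\e_S)$. Then $w\lambda_i=\e_{\{w(1),\ldots,w(i)\}}$,
and $v_w$ has coordinates
\[
(v_w)_{w(k)}=f(\{w(1),\ldots,w(k)\})-f(\{w(1),\ldots,w(k-1)\}).
\]
The proof shows that, for submodular $f$, this point maximizes $\ip{x}{\cdot}$ over $P_h$
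whenever $x_{w(1)}\geq\cdots\geq x_{w(n)}$. This is the greedy algorithm of Edmonds
\cite{Edmonds}. Since $\e_S+\e_T=\e_{S\cap T}+\e_{S\cup T}$ and the last two vectors share a
chamber, the equivalence $2\Leftrightarrow3$ is Lov\'asz's convexity criterion for
submodularity \cite{Lovasz}.

\medskip

\noindent 2. (Dihedral types) Let $\Phi=I_2(m)$, with all roots of the same length. Then $\R$
is the vertex set $\{\mu_k : k\in\mathbb{Z}/2m\mathbb{Z}\}$ of a regular $2m$-gon, in cyclic
order. Identity \eqref{eq:wall} becomes $\mu_{k-1}+\mu_{k+1}=2\cos(\pi/m)\,\mu_k$. The local
inequality
\[
h(\mu_{k-1})+h(\mu_{k+1})\geq2\cos(\pi/m)\,h(\mu_k)
\]
is visibly the global inequality for the pair $\mu_{k-1},\mu_{k+1}$. No lattice is involved.

\section{\textsf{Further remarks}}\label{sec:remarks}

\begin{enumerate}
\item
The step $3\Rightarrow4$ depends on the signs in \eqref{eq:wall}, and pairwise inequalities do
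not imply convexity for general simplicial fans. Consider the complete fan in the plane with
three rays, generated by vectors with $u_1+u_2+u_3=0$. Any two rays span a cone, so every
piecewise linear function satisfies all pairwise inequalities, while convexity requires
$h(u_1)+h(u_2)+h(u_3)\geq0$. In \cite{ACEP} such behavior is excluded by the flag property;
here (F1) is enough.

\item
In the step $4\Rightarrow1$, the tie-breaker is needed only on the boundary of the cone of
$\Phi$-submodular functions. If all $I_{w,i}>0$, then \eqref{eq:edge} shows that every $w$
maximizing $\ip{x}{v_w}$ satisfies $x\in wD$. In that case $C_{P_h}(v_w)=wD$ for all $w$, so
$P_h$ has the same normal fan as the $\Phi$-permutohedron.

\item
Iwamasa \cite{Iwamasa} has recently placed Coxeter submodular functions within a theory of
discrete convex analysis over the classical root systems, built on Euclidean Coxeter complexes.
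Our extremal choice uses the finiteness of $W$. We have not investigated whether a version of
it would shorten any arguments in that setting.
\end{enumerate}

\footnotesize

\begin{thebibliography}{99}

\bibitem{ACEP}
F.~Ardila, F.~Castillo, C.~Eur, and A.~Postnikov.
Coxeter submodular functions and deformations of Coxeter permutahedra.
\emph{Adv. Math.} 365 (2020), 107039. arXiv:1904.11029.

\bibitem{Arthur}
J.~Arthur.
The characters of discrete series as orbital integrals.
\emph{Invent. Math.} 32 (1976), 205--261.

\bibitem{CFZ}
F.~Chapoton, S.~Fomin, and A.~Zelevinsky.
Polytopal realizations of generalized associahedra.
\emph{Canad. Math. Bull.} 45 (2002), 537--566. arXiv:math/0202004.

\bibitem{CvR}
D.~A.~Cox and C.~von Renesse.
Primitive collections and toric varieties.
\emph{Tohoku Math. J.} 61 (2009), 309--332. arXiv:0808.1836.

\bibitem{Edmonds}
J.~Edmonds.
Submodular functions, matroids, and certain polyhedra.
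In \emph{Combinatorial Structures and their Applications}, 69--87. Gordon and Breach, 1970.

\bibitem{HumphreysLie}
J.~E.~Humphreys.
\emph{Introduction to Lie Algebras and Representation Theory}.
Springer, 1972.

\bibitem{Humphreys}
J.~E.~Humphreys.
\emph{Reflection Groups and Coxeter Groups}.
Cambridge University Press, 1990.

\bibitem{Iwamasa}
Y.~Iwamasa.
Towards discrete convex analysis over classical root systems.
Preprint, 2026. arXiv:2608.16090.

\bibitem{Kamnitzer}
J.~Kamnitzer.
Mirkovi\'c--Vilonen cycles and polytopes.
\emph{Ann. of Math.} 171 (2010), 245--294. arXiv:math/0501365.

\bibitem{Lovasz}
L.~Lov\'asz.
Submodular functions and convexity.
In \emph{Mathematical Programming: The State of the Art}, 235--257. Springer, 1983.

\bibitem{PRW}
A.~Postnikov, V.~Reiner, and L.~Williams.
Faces of generalized permutohedra.
\emph{Doc. Math.} 13 (2008), 207--273. arXiv:math/0609184.

\end{thebibliography}

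\end{document}
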